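# Calibeating and Calibration, Both at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster and Hart (2023) showed that any forecaster can be "calibeaten" with a total error that is logarithmic in the horizon, and that a calibrated procedure can calibeat too, at the price of a polynomial error. We show that this price need not be paid. In every dimension, a single procedure comes within a vanishing amount per bin of the exact minimax calibeating error, for every realization of its lotteries. At the same time it comes within a factor $1+o(1)$ of the minimax calibration score on the joint bins. We also give an explicit procedure that needs no horizon and calibeats many forecasters, and a procedure that combines logarithmic calibeating error with the optimal $\ell_1$-calibration rate.

## 1 Introduction

Suppose that each morning an expert announces one of $k$ possible forecasts of rain, and that we then announce our own. We may want two things. One is to be as accurate as the expert would have been, had each of the $k$ forecasts been replaced in hindsight by the frequency of rain that followed it. Foster and Hart (2023), henceforth FH, call this *calibeating*. The other is to be *calibrated*: our own forecasts should agree with the frequencies that follow them.

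The two goals pull in opposite directions. Over $T$ days, calibeating can be achieved with a total squared error of order $k\log T$, by tracking running averages very closely. Calibration requires using the same forecasts again and again, and rounding to a grid coarse enough for this costs a power of $T$. This leads to a question that was raised by Chen, Huang, Jordan, and Luo (2026):

> *Question: Can one procedure be as good at calibeating as the best calibeating procedure, and as well calibrated as the best calibrated one?*

The table compares the earlier bounds with ours. All scores are totals over $T$ periods, $m$ is the dimension of the forecasts, and $r$ is the radius of the forecast set. Bounds not marked "surely" allow for the luck of the procedure's lotteries.

| | Calibeating error | Calibration score |
|---|---|---|
| FH, Theorem 3 | $O(k\log T)$, surely | not calibrated |
| FH, Theorem 5, best grid | $\tilde O(k^{2/(m+2)}T^{m/(m+2)})$ | the same |
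| Chen et al. (2026), $m=1$ | $O(k\log T)$ | $\tilde O(T^{1/2})$ |
| Hu, Tian, and Yang (2026), $m=1$, $k=O(T^{1/3})$ | $\tilde O(T^{1/3})$ | $\tilde O(T^{1/3})$ |
| Theorem 5 below | $r^2k(\ln T+1)+\varepsilon k$, surely | $\tilde O(T^{m/(m+2)})$ |
| Theorem 6 below | minimax $+\,o(k)$, surely | $(1+o(1))\times$ minimax, on joint bins |

Chen et al. improve on Lee, Noarov, Pai, and Roth (2022), but for $m\ge2$ their calibeating error is a power of $T$. Hu, Tian, and Yang treat binary outcomes and more general losses. Their calibeating error is of the optimal order when $k$ is about $T^{1/3}$, but it is a power of $T$ for a fixed expert. They also prove that such a loss is unavoidable if one has to recalibrate an arbitrary sequence of forecasts. For calibeating it can be avoided:

> *Result: The two minimax values can be attained together, asymptotically and with the exact constants.*

This is Theorem 6. It holds in every dimension, and uniformly in $k$ as $T/k\to\infty$. Theorem 5 gives an explicit procedure whose calibration bound does not depend on $k$; among such bounds its exponent is optimal. Theorem 7 treats the $\ell_1$-calibration score. For binary outcomes and a fixed expert it attains the optimal exponent, recently characterized by Noarov (2026), with a logarithmic calibeating error.

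The reason is that the benchmark takes only $k$ values. If the chance of rain stays close to these values, then a few well-placed forecasts are enough, and calibration is cheap. If it wanders away from them, then we beat the benchmark by a margin, and the margin pays for calibration.

Several ingredients are borrowed. Lemma 2 is a form of defensive forecasting (Vovk, Takemura, and Shafer 2005), close to the forecast hedging of Foster and Hart (2021). Lemma 3 follows ideas from online clustering (Meyerson 2001; Liberty, Sriharsha, and Sviridenko 2016). Adaptive or multiscale bins were used by Huang, Morgenstern, Roth, and Zhang (2026), by Liu, Luo, and Ratliff (2026), and by Hu, Schneider, and Wu (2026). The idea of losing almost nothing to one distinguished procedure appears in Even-Dar, Kearns, Mansour, and Wortman (2008) and in Sani, Neu, and Lazaric (2014).

## 2 The Setup

Forecasts lie in a compact convex set $C\subset\mathbb R^m$, and actions lie in a compact set $A\subseteq C$ with at least two points. We scale $C$ to have diameter $1$. The smallest ball containing $C$ has radius $r$ and center $c^0\in C$. The symbol $\lesssim$ hides a factor that depends only on $A$ and $C$.

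In period $t$ the expert announces $b_t$ in a finite set $B$. The procedure then draws $c_t\in C$ from a finite lottery, and $a_t\in A$ is revealed. Both $b_t$ and $a_t$ are chosen by an adversary who knows the procedure and the past, but not the current draw. A statement holds *surely* if it holds for all sequences and all realizations of the draws.

Our procedures make auxiliary draws. Their guarantees hold even if these are disclosed at the end of each period. By Kuhn's theorem, they are equivalent to procedures in the sense of FH.

### 2.1 The Scores

We use totals, which are $t$ times the scores of FH. For a sequence $\mathbf x$ in $C$ and a sequence of bin labels $\mathbf i$, the Brier and refinement scores are
$$L_t(\mathbf x):=\sum_{s\le t}\|a_s-x_s\|^2,\qquad R_t(\mathbf i):=\min_\phi L_t(\phi(\mathbf i)),$$
where $\phi$ ranges over the maps from labels to $C$. The *calibeating error* is $L_t(\mathbf c)-R_t(\mathbf b)$. The *calibration score* and its $\ell_1$ version are
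$$K_t:=\sum_I\frac1{|I|}\Big\|\sum_{s\in I}(a_s-c_s)\Big\|^2,\qquad K^1_t:=\sum_I\Big\|\sum_{s\in I}(a_s-c_s)\Big\|,$$
where $I$ ranges over the nonempty $\mathbf c$-bins up to time $t$. Thus $K_t=L_t(\mathbf c)-R_t(\mathbf c)$ and $(K^1_t)^2\le tK_t$.

Summing over the $(\mathbf b,\mathbf c)$-bins instead gives the *joint calibration score*
$$J_t:=L_t(\mathbf c)-R_t(\mathbf b,\mathbf c).$$
This is the quantity bounded in FH's Theorem 5; it is also the basis of "complete calibeating" in Foster and Hart (2026).

Splitting bins can only lower $R$ and raise the sums that define $K$, $K^1$, and $J$. Hence
$$J_t\ge\max\{K_t,\;L_t(\mathbf c)-R_t(\mathbf b)\}.\tag{1}$$
For the same reason, when the periods are divided into parts, $R$ is superadditive, while $K$, $K^1$, and $J$ are subadditive. A single period adds at most $1$ to each of the last three. A subscript $(s,t]$ denotes a score computed on those periods alone.

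We use Proposition 1 of FH in the following form. Let $x_1,\dots,x_t$ lie in a convex set of diameter $\gamma$ and be sorted into $\nu$ nonempty bins $I$, with averages $\bar x_I$. Let $v_s$ be the average of the earlier vectors in the bin of $x_s$, or any point of the set if there are none. Then
$$\sum_{s\le t}\|x_s-v_s\|^2\le\sum_I\sum_{s\in I}\|x_s-\bar x_I\|^2+\gamma^2\nu\,(1+\ln(t/\nu)).\tag{2}$$

### 2.2 The Minimax Values

The best calibeating error, with no regard for calibration, is
$$V(T,B):=\inf_\zeta\,\max_{t\le T}\,\sup_{\mathbf a,\mathbf b}\,\mathbb E\,[L_t(\mathbf c)-R_t(\mathbf b)],$$
where $\zeta$ ranges over all procedures. By convexity, deterministic procedures suffice here. By (2), $V(T,B)\le|B|(1+\ln(T/|B|))$ when $T\ge|B|$.

The best joint calibration score is
$$\kappa(T,B):=\inf_\zeta\,\sup\,\mathbb E[J_\tau],$$
where the supremum is over adversaries who may also end the game at any time $\tau\le T$. When $|B|=1$ we have $J=K$, and we write $\kappa(T)$. We define $\kappa^1(T)$ in the same way from $K^1$. Both are nondecreasing in $T$.

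Appendix A.1 shows that the option to stop changes these values by a factor of at most $2m$. It also derives from Qiao and Valiant (2021) that
$$\kappa^1(T)\gtrsim T^{0.528},\qquad \kappa(T,B)\gtrsim|B|\,(T/|B|)^{0.056}\quad\text{for }T\ge|B|.\tag{3}$$

## 3 Three Tools

We allow $N\ge1$ experts $\mathbf b^1,\dots,\mathbf b^N$, with values in finite sets $B^n$, and put
$$k:=\max_n|B^n|+\ln N.$$
For a single expert, $k=|B|$.

### 3.1 Guides

A *guide with slack* $\rho$ is a deterministic procedure with forecasts $q_t$, together with numbers $U_t$ that are determined by the actions and announcements up to time $t$, such that $U_0=0$ and
$$U_t-U_{t-1}\ge\|a_t-q_t\|^2,\qquad U_t-U_s\ge\min_nR_{(s,t]}(\mathbf b^n)-\rho\quad(s\le t).\tag{4}$$
One may think of $U_t$ as an allowance for the Brier score, which following $\mathbf q$ never overspends. If the clock is restarted at time $s$, then $U_{s+t}-U_s$ again satisfies (4).

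**Lemma 1.** *(i) There is a guide with slack $0$ such that $U_t\le R_t(\mathbf b^n)+r^2|B^n|(\ln t+1)+2\ln N$ for all $t$ and $n$.*

*(ii) For $N=1$ and a horizon $T$, there is a guide with slack $V=V(T,B)$ such that $U_t\le R_t(\mathbf b)+V$ for all $t\le T$.*

**Proof.** (i) For one expert we use the procedure of FH (arXiv version, Appendix A.1.2). Suppose that $b_t$ is being used for the $j_t$-th time, and that the past average of its bin is $\bar a$. Put
$$q_t:=(1-1/j_t)\bar a+c^0/j_t,\qquad U_t:=R_t(\mathbf b)+r^2\sum_{s\le t}1/j_s .$$
The variance update formula gives $R_t-R_{t-1}=(1-1/j_t)\|a_t-\bar a\|^2$. So the first part of (4) follows from convexity, and the second from superadditivity. Also $\sum_{s\le t}1/j_s\le|B|(\ln t+1)$.

For $N$ experts we aggregate, as Chen et al. (2026) do. Let $(q^n,U^n)$ be the guides just built, and put
$$U_t:=-2\ln\Big(\frac1N\sum_ne^{-U^n_t/2}\Big),\qquad q_t:=\frac{\sum_ne^{-U^n_{t-1}/2}\,q^n_t}{\sum_ne^{-U^n_{t-1}/2}}.$$
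The function $x\mapsto e^{-\|a-x\|^2/2}$ is concave on $C$, which gives the first part of (4). The remaining claims follow from $U_t-U_s\ge\min_n(U^n_t-U^n_s)$ and $U_t\le U_t^n+2\ln N$.

(ii) Write $R_t=R_t(\mathbf b)$. Define the continuation values $W_T:=-R_T$ and
$$W_{t-1}:=\max\Big\{-R_{t-1},\ \max_{b_t}\min_{q}\sup_{a_t}\big(\|a_t-q\|^2+W_t\big)\Big\}.$$
Then $W_0=V$. Let $q_t$ attain the minimum for the announced $b_t$, and put $U_t:=V-W_t$. The first part of (4) is immediate.

Clearly $W_t\ge-R_t$. Restarting an optimal procedure at time $t$ and using superadditivity gives $W_t\le V-R_t$. Hence $R_t\le U_t\le R_t+V$, and so $U_t-U_s\ge R_t-R_s-V\ge R_{(s,t]}-V$. ∎

### 3.2 Virtual Forecasts

In each period $t\le T$ we will draw a *virtual forecast* $\mu_t\in C$, possibly followed by a further draw from a finite lottery. Put $\xi_t:=a_t-\mu_t$.

A *test* $j$ produces in each period a vector $v_{j,t}$, of norm at most some constant $H\ge1$. Its rule may use the past, the current announcements, and the current draws, but not $a_t$. Given finitely many tests, with positive weights $w_j$ that sum to $1$, put
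$$\Phi_t:=\sum_jw_j\exp\sum_{s\le t}\Big(2v_{j,s}\cdot\xi_s-\tfrac12\|v_{j,s}\|^2\Big).$$
Fix $\beta\in(0,1]$. The *alarm* sounds at the first time that $\Phi_t>e/\beta$.

**Lemma 2.** *The lotteries for $\mu_t$ can be chosen so that, against every adversary, the alarm sounds with probability at most $\beta$. Up to and including the period of the alarm, every test surely satisfies*
$$2\sum_{s\le t}v_{j,s}\cdot\xi_s\le\tfrac12\sum_{s\le t}\|v_{j,s}\|^2+\ln\frac{e^3}{\beta w_j}.\tag{5}$$

**Proof.** Fix the past and the current announcements, and take a finite $1/(2HT)$-grid of $C$. Suppose that $a_t$ has a given distribution, and let $\mu_t$ be the grid point nearest to its mean. The variable $2v\cdot a_t$ ranges over an interval of length at most $2\|v\|$. So Hoeffding's lemma gives
$$\mathbb E\exp\big(2v\cdot\xi_t-\tfrac12\|v\|^2\big)\le e^{1/T}$$
for each test and each outcome of the further draw. Thus $\mathbb E\Phi_t\le e^{1/T}\Phi_{t-1}$.

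By the minimax theorem, some lottery on the grid guarantees this inequality for every $a_t\in A$. Then $e^{-t/T}\Phi_t$ is a nonnegative supermartingale that starts at $1$, and the maximal inequality bounds the probability of the alarm by $\beta$.

Finally, $2v\cdot\xi-\frac12\|v\|^2\le2$ whenever $\|\xi\|\le1$. So $\Phi_t\le e^2\Phi_{t-1}$, and $\Phi_t\le e^3/\beta$ even in the period of the alarm. This gives (5). ∎

### 3.3 Online Rounding

Points $z_1,\dots,z_T\in C$ arrive one at a time, each belonging to one of $g\le\min\{k,T\}$ *groups*. Put $\ell:=1+\ln(T/g)$.

A *rounding rule* assigns each $z_s$, on arrival, to a *cell*, which is a cube that contains $z_s$ and is reserved for its group. Let $\nu_t$ be the number of cells used up to time $t$. Let $E_t$ be the sum, over $s\le t$, of the squared diameter of the cell of $z_s$.

We compare the rule with arbitrary points $f_1,\dots,f_t\in C$ such that the pair (group of $z_s$, $f_s$) takes at most $k$ values. Put $D_t:=\sum_{s\le t}\|z_s-f_s\|^2$.

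**Lemma 3.** *For every $\eta\in(0,1]$ there are two rounding rules such that $E_t\le\eta(D_t+k\ell)$ for all $t$ and all such $f_1,\dots,f_t$. The* fine *rule also satisfies $E_t\le\nu_t$ and*
$$\nu_t\lesssim\eta^{-m/2}\min\Big\{g^{\frac2{m+2}}T^{\frac m{m+2}},\ (k\ell)^{\frac2{m+2}}(D_t+k\ell)^{\frac m{m+2}}\Big\}.$$
*The* coarse *rule also satisfies $\nu_t\lesssim\eta^{-m/2}k\ell^2$.*

**Proof.** Fix $\theta>0$. For each group take nested dyadic partitions of $\mathbb R^m$, in which the cubes of level $j\ge0$ have side $s_j:=2^{-j}\sqrt{\theta/m}$. A cube of level $j$ is *full* once it has received $4^j$ points. Assign each point to the largest cube that contains it and is not yet full. Each cube contributes at most $\theta$ to $E_t$, so $E_t\le\theta\nu_t$.

Every used cube either is full or has a full parent. So $\nu_t$ is at most $2^m+1$ times the number of full cubes. Let $M\ge1$. The full cubes are of three kinds.

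- Those with $4^j>T/g$. There are at most $g$ of them, and only at most $\ell$ levels remain.
- Those on the remaining levels that are within distance $Ms_j$ of a value of $f$ in their group. There are at most $k\ell(4M)^m$ of them.
- The rest. Each contributes at least $4^jM^2s_j^2=M^2\theta/m$ to $D_t$.

Hence there is $\Gamma=\Gamma(m)\ge1$ such that
$$\nu_t\le\Gamma\Big(k\ell M^m+\frac{D_t}{M^2\theta}\Big)\quad\text{for all }M\ge1.\tag{6}$$
Put $M_0:=\sqrt{8\Gamma/\eta}$ and $\theta_0:=M_0^{-(m+2)}\le1$.

*The fine rule* uses $\theta=\theta_0$. Taking $M=M_0$ in (6) gives the bound on $E_t$. Taking $M^{m+2}=(D_t+k\ell)/(\theta_0k\ell)$ gives the second bound on $\nu_t$. For the first bound, count the full cubes level by level:
$$\nu_t\lesssim\sum_j\min\{g\,2^{jm}\theta_0^{-m/2},\,T4^{-j}\}\lesssim g^{\frac2{m+2}}(T/\theta_0)^{\frac m{m+2}}.$$

*The coarse rule* starts with $\theta=\theta_0$. Whenever the current run has used $\nu^*:=\lceil2\Gamma k\ell M_0^m\rceil$ cells, it doubles $\theta$ and starts a new run with new cells. By (6), a completed run with parameter $\theta'$ satisfies
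$$\theta'\nu^*\le2\Gamma D_t/M_0^2.$$
If no run has been completed, then $E_t\le\theta_0\nu^*\le\eta k\ell$. Otherwise, with $\theta'$ the parameter of the last completed run, $E_t\le4\theta'\nu^*\le\eta D_t$.

Since $D_t\le T$, the display also gives $\theta'/\theta_0\le T/g$. So there are at most $2+\log_2(T/g)\le2\ell$ runs, and $\nu_t\le2\ell\nu^*$. ∎

## 4 Calibeating Surely

We now combine the tools. Fix $T$ and $\varepsilon\in(0,1]$. There are two cases:

- the *pooled* case, where all periods form one group, so that $g=1$;
- the *separate* case, where $N=1$, the group of period $t$ is $b_t$, and $g=k=|B|\le T$.

Let $\ell=1+\ln(T/g)$, and fix a guide with slack at most $k\ell$. Put
$$\lambda:=\frac{\varepsilon}{6\ell},\qquad\eta:=\frac{\lambda^2}{9600\,m},\qquad\beta:=\Big(\frac gT\Big)^2.$$

In period $t$ the *core procedure* acts as follows.

1. Draw $\mu_t$ by Lemma 2, with the tests listed below. Put $d_t:=\mu_t-q_t$ and $Q_t:=\sum_{s\le t}\|d_s\|^2$.
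2. Put $z_t:=q_t+\lambda_td_t$. Here $\lambda_t:=\lambda$ if $Q_{t-1}<40\ell/\lambda$ (the *first stage*), and $\lambda_t:=1$ otherwise (the *second stage*).
3. Assign $z_t$ to a cell by one of the rules of Lemma 3.
4. Announce a point $c_t\in C$ whose distance from $z_t$ is at most twice the diameter of the cell. Put the period in one of at most $2m+1$ *classes* attached to the cell.

If the alarm sounds, the procedure announces $q_t$ in all later periods.

In the *basic version* we use the fine rule, announce a fixed point of $C$ in each cell, and let each cell be a single class. Section 7 uses another version.

Let $C_0$ be a maximal $\sqrt{g/T}$-separated subset of $C$. Then $|C_0|\le(3\sqrt{T/g})^m\le e^{2m\ell}$. The tests are:

- (T1) $v_t=d_t$.
- (T2) $v_t=(q_t-c_t)/\lambda_t$ in the first stage, and $0$ otherwise.
- (T3) The same for the second stage.
- (T4) $v_t$ is the average of the earlier $\xi_s$ in the current class, or $0$ if there are none.
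- (T5) $v_t=\phi(b^n_t)-\mu_t$, one test for each $n$ and each $\phi:B^n\to C_0$.

Each of the five items has weight $1/5$, which the tests in (T5) share equally. The last term in (5) is then at most $5\ell$ for (T1)–(T4), and at most $5\ell+2mk\ell$ for (T5).

Call $X_t:=U_t-L_t(\mathbf c)$ the *surplus*.

**Proposition 4.** *(i) Surely, $X_t\ge-\varepsilon k$ for all $t\le T$.*

*(ii) The alarm has probability at most $(g/T)^2$. Up to the alarm, the nonempty classes $I$ satisfy*
$$\sum_I\frac1{|I|}\Big\|\sum_{s\in I}(a_s-z_s)\Big\|^2\lesssim\ell(\nu_t+g)+\frac{\ell^2}\varepsilon.$$

*(iii) In the basic version, up to the alarm, $K_t$ in the pooled case and $J_t$ in the separate case are*
$$\lesssim\min\Big\{\ell\,(\ell/\varepsilon)^m\,g^{\frac2{m+2}}T^{\frac m{m+2}},\ \ (\ell/\varepsilon)^{m+2}\,k^{\frac2{m+2}}\big(k+[X_t]_+\big)^{\frac m{m+2}}\Big\}.$$

The last bound says that a large calibration score can occur only together with a much larger surplus.

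**Proof.** (i) After the alarm $X_t$ cannot decrease, by (4). So let $t$ be no later than the alarm, in which case (5) holds. Put $S_t:=U_t-L_t(\mathbf q)\ge0$ and $Y_t:=S_t+Q_t$.

*The points $z_s$ are close to $k$ values.* Let $n$ minimize $R_t(\mathbf b^n)$. Let $\phi$ round the bin averages of $\mathbf b^n$ at time $t$ to $C_0$, and put $f_s:=\phi(b^n_s)$. By (4),
$$L_t(\mathbf f)\le R_t(\mathbf b^n)+g\le L_t(\mathbf q)+S_t+2k\ell.$$
Use the identity $\|a_s-x\|^2-\|a_s-\mu_s\|^2=\|x-\mu_s\|^2+2(\mu_s-x)\cdot\xi_s$. Tests (T1) and (T5) then give
$$L_t(\mathbf q)-L_t(\boldsymbol\mu)\le\tfrac32Q_t+5\ell,\qquad L_t(\mathbf f)-L_t(\boldsymbol\mu)\ge\tfrac12\sum_{s\le t}\|f_s-\mu_s\|^2-5\ell-2mk\ell.$$
Together these yield $\sum_{s\le t}\|f_s-\mu_s\|^2\le2S_t+3Q_t+(24+4m)k\ell$. Since $\|z_s-\mu_s\|\le\|d_s\|$, we get
$$D_t+k\ell\le8Y_t+57mk\ell\le60m\,(Y_t+k\ell).\tag{7}$$

*Moving toward $\mu_s$ gains on the guide.* Put $e_s:=c_s-z_s$ and $y_s:=c_s-q_s=\lambda_sd_s+e_s$. Then
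$$\|a_s-q_s\|^2-\|a_s-c_s\|^2=2y_s\cdot d_s+2y_s\cdot\xi_s-\|y_s\|^2.$$
Sum over the periods up to $t$ in one stage, where $\lambda_s=\lambda'$. Test (T2) or (T3) gives
$$2\sum y_s\cdot\xi_s\ge-\frac1{2\lambda'}\sum\|y_s\|^2-5\lambda'\ell.$$
Moreover,
$$2y_s\cdot d_s-\frac{3}{2\lambda'}\|y_s\|^2=\frac{\lambda'}2\|d_s\|^2-e_s\cdot d_s-\frac3{2\lambda'}\|e_s\|^2\ge\frac{\lambda'}4\|d_s\|^2-\frac5{2\lambda'}\|e_s\|^2.$$
We have $\sum_{s\le t}\|e_s\|^2\le4E_t$. If the second stage has begun, its term $5\ell$ is at most $\lambda Q_t/8$. Adding the two stages therefore gives
$$L_t(\mathbf q)-L_t(\mathbf c)\ge\frac\lambda8Q_t-\frac{10}\lambda E_t-5\lambda\ell.$$

By Lemma 3 and (7), $10E_t/\lambda\le\lambda(Y_t+k\ell)/16$. Adding $S_t$ to both sides of the last display yields
$$X_t\ge\frac\lambda{16}Y_t-6\lambda k\ell=\frac\lambda{16}Y_t-\varepsilon k.\tag{8}$$

(ii) The probability bound comes from Lemma 2. Apply (2) to the vectors $\xi_s$, which lie in the unit ball, with the classes as bins. If there are $\nu'\le(2m+1)\nu_t$ classes, then $\nu'(1+\ln(t/\nu'))\le(\nu'+g)\ell$. So (T4) gives
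$$\sum_I\frac1{|I|}\Big\|\sum_{s\in I}\xi_s\Big\|^2\le\sum_{s\le t}\big(2v_s\cdot\xi_s-\|v_s\|^2\big)+4(\nu'+g)\ell\le5\ell+4(\nu'+g)\ell.$$
It remains to replace $\mu_s$ by $z_s$. They differ only in the first stage, so $\sum_s\|\mu_s-z_s\|^2\le40\ell/\lambda+1\lesssim\ell^2/\varepsilon$.

(iii) The bins are unions of cells. So the score is at most twice the sum in (ii) plus $2E_t$, and $E_t\le\nu_t$. Now insert the two bounds on $\nu_t$ from Lemma 3. Here $\eta^{-m/2}\lesssim(\ell/\varepsilon)^m$, and (7) and (8) give $D_t+k\ell\lesssim(\ell/\varepsilon)(k+[X_t]_+)$. ∎

## 5 An Explicit Procedure

The first result needs no horizon and calibeats all $N$ experts.

**Theorem 5.** *For every $\varepsilon\in(0,1]$ there is a procedure such that, surely, for all $t$ and $n$,*
$$L_t(\mathbf c)-R_t(\mathbf b^n)\le r^2|B^n|(\ln t+1)+2\ln N+\varepsilon k,\tag{9}$$
*and, against every adversary, for all $t$,*
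$$\mathbb E[K_t]\lesssim\varepsilon^{-m}(1+\ln t)^{3m+1}\,t^{\frac m{m+2}}.$$

**Proof.** Use the guide of Lemma 1(i) throughout. For each $j\ge0$, in the periods $2^j\le t<2^{j+1}$, run a new copy of the basic pooled procedure with $T=2^j$ and $\varepsilon_j:=\varepsilon/(2(j+1)^2)$.

Since $\sum_j\varepsilon_j<\varepsilon$, Proposition 4(i) gives $L_t(\mathbf c)\le U_t+\varepsilon k$. This implies (9).

In epoch $j$ we have $\ell\le j+1$, and the alarm adds at most $T\beta\le1$ to the expected score. By Proposition 4(iii), the epoch's expected score is $\lesssim\varepsilon^{-m}(j+1)^{3m+1}2^{jm/(m+2)}$. Sum over $j\le\log_2t$. ∎

**Remarks.** *(a)* Jung's theorem gives $r^2\le1/2$. So for $N=1$ and $\varepsilon=1/2$, (9) implies the bound $|B|(\ln t+1)$ of FH's Theorem 3, for every realization, and now with a calibrated procedure. The leading constant $r^2$ cannot be improved when $A$ is the set of vertices of a cube $C$ (FH, arXiv version, Appendix A.1).

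*(b)* The calibration bound involves neither $N$ nor the sets $B^n$. Appendix A.2 shows that no bound of this kind has a smaller exponent.

*(c)* For finite $A$ and fixed $m$, each period requires one linear program of size polynomial in $t/\varepsilon$. Its coefficients can be computed in polynomial time, because the sum over $\phi$ in $\Phi_t$ factors over the elements of $B^n$.

## 6 Both Minimax Values at Once

We come to the main result. The core procedure is used only to build up a surplus, which then covers the losses of an optimally calibrated procedure.

**Theorem 6.** *Let $T\ge|B|$, and put $\alpha:=1/(10(m+2)(m+4))$. There is a procedure such that, surely, for all $t\le T$,*
$$L_t(\mathbf c)-R_t(\mathbf b)\le V(T,B)+|B|\,(|B|/T)^\alpha,$$
*and, against every adversary who stops at a time $\tau\le T$,*
$$\mathbb E[K_\tau]\le\mathbb E[J_\tau]\le\Big(1+O\big((|B|/T)^\alpha\big)\Big)\,\kappa(T,B).$$
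*The implied constant depends only on $A$ and $C$.*

**Proof.** Put $k=|B|$, $x:=T/k$, $\ell=1+\ln x$, and $\varepsilon:=x^{-\alpha}$. Take the guide of Lemma 1(ii), whose slack is $V\le k\ell$.

If $x^\alpha<2$, we just follow the guide; then $J_\tau\le T\lesssim k\lesssim\kappa(T,B)$ by (3). So assume that $x^\alpha\ge2$. Let $\sigma$ be a procedure that guarantees $\mathbb E[J_\tau]\le\kappa':=\kappa(T,B)+1$, and put $M:=\kappa'x^\alpha$.

The procedure runs in cycles of two parts. Each part starts afresh and keeps its own scores.

- *Saving.* Run the basic separate procedure, with parameters $T$ and $\varepsilon$, until its surplus is at least $M+V+1$.
- *Spending.* Run $\sigma$ until its joint calibration score is at least $M$.

*Calibeating.* During a spending part that starts after time $s$, (4) and (1) give
$$U_t-U_s-L_{(s,t]}(\mathbf c)\ge-V-J_{(s,t]}\ge-V-M-1.$$
This is covered by the preceding saving part. So every completed cycle has a nonnegative surplus. By Proposition 4(i), the surplus of the current cycle is always at least $-\varepsilon k$. Hence
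$$L_t(\mathbf c)\le U_t+\varepsilon k\le R_t(\mathbf b)+V+\varepsilon k.$$

*Calibration.* Condition on the history at the start of a cycle. The end of the spending part is a time at which an adversary of $\sigma$ could stop. So this part has expected score at most $\kappa'$. By Markov's inequality, it is completed with probability at most $\kappa'/M=x^{-\alpha}$.

In the saving part, the surplus is below $M+V+1$ in every period except possibly the last. The last period adds at most $1$ to the score, and the alarm adds at most $T\beta\le k$ in expectation. By (3), $M\gtrsim kx^{0.056}\gtrsim k\ell$. So Proposition 4(iii) bounds the expected score of the saving part by a number
$$F\lesssim(\ell/\varepsilon)^{m+2}k^{\frac2{m+2}}M^{\frac m{m+2}}\le\ell^{m+2}x^{\alpha(m+3)}\,\kappa'\,(k/\kappa')^{\frac2{m+2}}\lesssim\kappa'x^{-\alpha}.$$
The last step uses (3) again, together with $\alpha(m+4)=0.1/(m+2)<0.112/(m+2)$.

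The expected number of cycles that are started is at most $1/(1-x^{-\alpha})$. By subadditivity,
$$\mathbb E[J_\tau]\le\frac{\kappa'+F}{1-x^{-\alpha}}=(1+O(x^{-\alpha}))\,\kappa'.$$
Finally, $\kappa'=(1+O(x^{-\alpha}))\,\kappa(T,B)$ by (3). ∎

**Remarks.** *(a)* By the definitions of $V$ and $\kappa$, neither leading term can be lowered, even by a procedure that ignores the other goal. For fixed $B$, the excess over $V(T,B)$ tends to zero.

*(b)* Running a separate procedure in each $b$-bin gives $\kappa(T,B)\le|B|\,\kappa(T)$. So for fixed $B$ the ordinary score $K$ is also of the optimal order $\kappa(T)$. For $|B|=1$ the theorem says that the minimax regret to the best constant forecast is compatible with the minimax calibration score.

*(c)* The theorem does not determine the growth rate of $\kappa(T)$, and its procedure is only as explicit as $\sigma$ is.

*(d)* When $|B|$ grows like a power of $T$, Theorem 6 remains sharp for $J$. For $K$ alone it need not be. In that range we have the upper bounds of Theorems 5 and 6 and the lower bound of Appendix A.2, and they do not match for every power. We also do not treat scoring rules other than the quadratic one.

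## 7 The $\ell_1$-Calibration Score

Applying $(K^1_t)^2\le tK_t$ to Theorem 5 gives only the exponent $2/3$ for binary outcomes. To do better, we use few cells and run an optimal procedure inside each of them.

**Theorem 7.** *For every $\varepsilon\in(0,1]$ there is a procedure that surely satisfies (9) for all $t$ and $n$, and such that, against every adversary, for all $t$,*
$$\mathbb E[K^1_t]\lesssim\varepsilon^{-m-2}(1+\ln t)^{3m+7}\;k\,\kappa^1(\lceil t/k\rceil).$$

**Proof.** Use the guide and the epochs of Theorem 5, so that (9) follows as before. Within an epoch, of length $T$ and with parameter $\varepsilon_j$, run the pooled core procedure with the coarse rule and the following Step 4.

Put $T':=\lceil T/k\rceil$. Let $\sigma$ guarantee $\mathbb E[K^1_\tau]\le\kappa^1(T')+1$ for $\tau\le T'$. Each cell runs its own copy of $\sigma$ on its own periods, and replaces it with a new copy after every $T'$ uses. Let $x_t$ be the forecast drawn by the copy of the current cell, and let $h$ be the side of that cell.

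- If $x_t$ lies in the concentric cube of side $3h$, announce $c_t=x_t$. These periods form the cell's *inner* class.
- Otherwise announce a fixed point of $C$ in the cell. In this case there is a signed coordinate vector $u$ such that $u\cdot(x_t-z)\ge h$ for all $z$ in the cell. Choose one as a function of $x_t$, and put the period in the cell's *outer* class $u$.

Each class $I$ is a union of whole bins of the copies. Let $Z_I$ be the total $\ell_1$-error of these bins, and put $P_I:=\|\sum_{s\in I}(a_s-z_s)\|$. An inner class contributes at most $Z_I$ to $K^1$. For an outer class,
$$h|I|\le\sum_{s\in I}u\cdot(x_s-z_s)\le Z_I+P_I.$$
So it contributes at most $P_I+\sqrt m\,h|I|\le(1+\sqrt m)(P_I+Z_I)$.

By Lemma 3, the number of copies is surely $\lesssim(\ell/\varepsilon_j)^{m+2}k$. Each copy faces an adversary, formed by the rest of the system, that does not see its current draw. Therefore
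$$\mathbb E\sum_IZ_I\lesssim(\ell/\varepsilon_j)^{m+2}k\,\kappa^1(T').$$
By Proposition 4(ii), the Cauchy–Schwarz inequality, and (3),
$$\sum_IP_I\lesssim(\ell/\varepsilon_j)^{(m+3)/2}\sqrt{Tk}\lesssim(\ell/\varepsilon_j)^{m+2}k\,\kappa^1(T').$$
The periods after an alarm add at most $1$ in expectation. Finally, $\ell/\varepsilon_j\le2(j+1)^3/\varepsilon$, and summing over $j\le\log_2t$ completes the proof. ∎

**Remark.** For fixed $k$ the bound is optimal up to logarithmic factors, in every dimension. For $A=\{0,1\}$ and $C=[0,1]$, Noarov (2026) proves that the minimax expected value of $K^1_T$ is $T^{\gamma^*+o(1)}$, where $0.58008<\gamma^*<0.60791$. By Appendix A.1 the same holds for $\kappa^1(T)$. So Theorem 7 attains the optimal exponent $\gamma^*$, with a calibeating error that is surely at most $\frac14|B|\ln t+O(|B|)$.

## A Appendix

### A.1 The Minimax Values

*Stopping.* Suppose that an adversary who has stopped continues instead until time $T$, repeating an action that maximizes $u\cdot a$. Here $u$ is drawn uniformly from the $2m$ signed coordinate vectors.

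For $p=1,2$, this cannot decrease the quantity $|I|\,[u\cdot(\bar a_I-c)]_+^p$ of a bin $I$ with forecast $c$ and average action $\bar a_I$. Summed over the bins, these quantities are at most the corresponding score. Summed over $u$ as well, they are at least that score. So the expected score at time $T$ is at least $1/(2m)$ of the expected score at the stopping time.

*Proof of (3).* Qiao and Valiant (2021) prove that, for $A=\{0,1\}$ and $C=[0,1]$, an adaptive adversary can force $\mathbb E[K^1_T]=\Omega(T^{0.528})$. In general, let the adversary use only two actions. Projecting the forecasts onto the segment between them cannot increase $K^1$, so $\kappa^1(T)\gtrsim T^{0.528}$. Since $K_T\ge(K^1_T)^2/T$, an adversary can force $\mathbb E[K_T]\gtrsim T^{0.056}$.

Now devote a block of $\lfloor T/|B|\rfloor$ consecutive periods to each $b\in B$, and play such an adversary in each block. The joint score is the sum of the scores of the blocks, which gives the second part of (3). ∎

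### A.2 The Exponent in Theorem 5

The following extends to dimension $m$ the lower-bound argument of Hu, Tian, and Yang (2026), which builds on Collina, Lu, Noarov, and Roth (2026).

**Proposition 8.** *Suppose that the convex hull of $A$ has nonempty interior. There is $\delta>0$ with the following property. Let $|B|=k\le T^{m/(m+2)}$. If a procedure has expected calibeating error at most $\delta k^{1/2-1/m}\sqrt T$ at time $T$ for all sequences, then $\mathbb E[K_T]\ge\delta k$ for some sequence.*

Take $k=\lfloor(T/\ln^3T)^{m/(m+2)}\rfloor$. For large $T$ the condition is met by every procedure whose calibeating error is $O(k\ln T)$. So all such procedures have a worst-case calibration score $\gtrsim(T/\ln^3T)^{m/(m+2)}$.

**Proof.** Fix a nondegenerate simplex with vertices in $A$. Choose points $y_b$, for $b\in B$, whose barycentric coordinates are all at least $1/(2m+2)$ and whose mutual distances are at least $2h$, where $h\asymp k^{-1/m}$. Let $b_t$ cycle through $B$, and let the $a_t$ be independent random vertices with means $y_{b_t}$. Then
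$$\Delta:=\mathbb E\sum_t\|c_t-y_{b_t}\|^2\le\mathbb E[L_T(\mathbf c)-R_T(\mathbf b)]\lesssim\delta h\sqrt{Tk}\lesssim\delta h^2T.$$

Let $\pi(c)$ be the index of a point $y_b$ nearest to $c$. Let $u(c)$ be plus or minus the first coordinate vector, with the sign chosen so that $u(c)\cdot(c-y_{\pi(c)})\ge0$. Call period $t$ *stray* if $\pi(c_t)\ne b_t$. In a stray period $\|c_t-y_{b_t}\|\ge h$. So in every period
$$u(c_t)\cdot(c_t-y_{b_t})\ge-\|c_t-y_{b_t}\|^2/h.$$

Put $\omega_t:=u(c_t)\cdot(y_{b_t}-a_t)$, and
$$Z_b:=\sum_{t:\,\pi(c_t)=b}\omega_t,\qquad Z'_b:=\sum_{t:\,b_t=b}\omega_t.$$
Both $\pi$ and $u$ are constant on each $\mathbf c$-bin. Hence
$$\mathbb E[K^1_T]\ge\sum_b\mathbb E\Big[\sum_{t:\,\pi(c_t)=b}u(c_t)\cdot(c_t-a_t)\Big]_+\ge\sum_b\mathbb E[Z_b]_+-\frac\Delta h.$$

Each $Z'_b$ is a sum of about $T/k$ bounded martingale differences, whose conditional variances are bounded away from zero. Its second and fourth moments therefore have orders $T/k$ and $(T/k)^2$. By Hölder's inequality, $\mathbb E[Z'_b]_+=\frac12\mathbb E|Z'_b|\gtrsim\sqrt{T/k}$.

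Only stray periods enter $Z_b-Z'_b$, and each does so for two values of $b$. Thus $\sum_b\mathbb E(Z_b-Z'_b)^2\le2\Delta/h^2$, and so $\sum_b\mathbb E|Z_b-Z_b'|\le\sqrt{2k\Delta}/h$.

Both error terms, $\Delta/h$ and $\sqrt{2k\Delta}/h$, are $\lesssim\sqrt{\delta Tk}$. For small $\delta$ we get $\mathbb E[K^1_T]\gtrsim\sqrt{Tk}$, and hence $\mathbb E[K_T]\gtrsim k$. ∎
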